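\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\spfl}{sf}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\ra}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

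\title{Spectral flow and index for paths with varying domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the spectral flow of a path $(D_u)$ of selfadjoint Breuer-Fredholm operators equals the index of $\ra_u+\la D_u$ for $\la$ above a threshold, assuming neither a common domain nor compact resolvents. On a scale of conditions reaching from the hypothesis of Azzali and Wahl to gap continuity, we determine exactly which moduli of continuity suffice. For compact resolvents the threshold is zero except at the gap end of the scale, where we find the optimal bound for it. We also show that the equality fails for general Riesz continuous paths with compact resolvents.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The principle that the spectral flow of a path $(D_u)_{u\in[0,1]}$ of selfadjoint operators is the index of $\ra_u+D_u$ goes back to Atiyah, Patodi and Singer \cite{APS}. Robbin and Salamon \cite{RS} proved it for differentiable paths of abstract operators with common domain and compact resolvents, and Rabier \cite{Ra} replaced differentiability by norm continuity on the domain. Azzali and Wahl \cite[Theorem 2.1]{AW} established the norm continuous version for operators affiliated to a semifinite von Neumann algebra $\cN$. They also treated relatively compact perturbations of a fixed operator with relative bound less than one \cite[Prop.~2.9]{AW}.

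Since then the theorem has been carried over to Hilbert $C^*$-modules and higher dimensional parameter spaces \cite{KL,D1,D2}, to real $K$-theory \cite{BCDR} and to finite intervals \cite{DR,FW}. Trace formulas which refine it are proven in \cite{GLMST,FK}. To our knowledge all these extensions keep the domain fixed. Salamon and Wehrheim \cite[Appendix A]{SW} allow domains which are carried into one another by a differentiable family of isomorphisms of the Hilbert space. Without any compactness the equality can fail, by examples of Abbondandolo and Majer \cite{AM}. For differentiable potentials Schulz-Baldes and Stoiber \cite{SS} recover it for $\ra_u+\la D_u$ with $\la$ large.

The spectral flow itself needs much less. It is defined as soon as the path is \emph{Riesz continuous}, that is, the bounded transform is norm continuous \cite{Ph}. It even suffices that the path is \emph{gap continuous}, that is, the resolvent $R_u=(D_u+i)^{-1}$ is norm continuous \cite{BLP,Wa}. One would therefore like to have ``spectral flow = index'' for every gap continuous path with compact resolvents. We show that this is false, and we find the regularity which is needed instead.

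We measure regularity by the conditions
\[
\|(1+D_u^2)^{(1-\beta)/2}(R_u-R_v)\|\le C\om(|u-v|)\ ,\qquad 0\le\beta\le1\ .
\]
For $\beta=0$ this is the continuity hypothesis of \cite{AW}, and for $\beta=1$ it is gap continuity with modulus $\om$. The domain may vary as soon as $\beta>0$. Theorem \ref{main} states that $\ind(\ra_u+\la D_u)$ is the spectral flow for large $\la$ in three cases: if $\beta=0$; if $0<\beta<1$ and $\int_0^1\om(t)^2t^{-1-2\beta}dt<\infty$; and if $\beta=1$ and $\om(t)=O(t)$. The operators $D_u$ only have to be Breuer-Fredholm.

In the first two cases every $\la>0$ is allowed if the differences $R_u-R_0$ are compact relative to $\cN$. This contains both results of \cite{AW} quoted above. In the third case $\la=1$ is allowed if $\dot D_u\le LD_u^2$ holds up to a compact term with some $L<2$. For $\cN=B(H)$ it follows that the equality holds for every path with compact resolvents which is $C^1$ in the gap sense (Corollary \ref{C1}). Theorem \ref{aps} is the version with Atiyah-Patodi-Singer boundary conditions. It does not require the path to be constant near the endpoints. This point was left open in \cite{AW}, and was settled for $\cN=B(H)$, common domain and compact resolvents in \cite{DR,FW}.

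Theorem \ref{sharp} shows that these results are optimal. For every other pair $(\beta,\om)$ there is a Riesz continuous path with compact resolvents for which the conclusion fails for all $\la>0$. The condition $L<2$ cannot be relaxed. There is also a Riesz continuous and strongly continuous path with common domain and compact resolvents whose spectral flow is $0$, while the index is $-1$.

Our conditions are related to those of Kato-Tanabe \cite{KT} and Acquistapace-Terreni \cite{AT} for parabolic equations, under which maximal regularity and Fredholm properties are known \cite{HM,MS}. For selfadjoint operators that theory requires semiboundedness. For $\beta=1$ we use an energy identity in the spirit of Friedrichs \cite{Fr}. For $0<\beta<1$ we use a Littlewood-Paley argument; square Dini conditions arise in a similar way in \cite{CM}. The reduction of the index to elementary paths follows the scheme of \cite{AW}.

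\section{Spectral flow and index without a common domain}

Throughout, $\cN$ is a von Neumann algebra on a separable Hilbert space $H$ with a faithful normal semifinite trace, and $K(\cN)$ is the closed ideal generated by the projections of finite trace. Indices refer to the algebra $\cM=B(L^2(\R))\otimes\cN$ on $\cH=L^2(\R,H)$. Scalar products are linear in the first variable.

A closed densely defined affiliated operator $T$ is Breuer-Fredholm if $F_T=T(1+T^*T)^{-1/2}$ is invertible modulo the ideal. On bounded Breuer-Fredholm operators the index is locally constant and is unchanged by perturbations from the ideal \cite{CPRS}. We use the spectral flow of \cite{Wa} for gap continuous paths of selfadjoint Breuer-Fredholm operators with invertible endpoints. It is homotopy invariant, additive under concatenation and zero on paths of invertible operators. On Riesz continuous paths it agrees with the one in \cite{Ph}.

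A \emph{path} is a family $D=(D_u)_{u\in[0,1]}$ of selfadjoint operators affiliated to $\cN$, continued constantly on both sides of $[0,1]$. We put $R_u=(D_u+i)^{-1}$ and $\La_u=(1+D_u^2)^{1/2}$, and we write $D,\La$ also for the corresponding multiplication operators on $\cH$. For $\la>0$ we consider
\[
\cD_\la=\ra_u+\la D_u\qquad\text{with domain}\qquad \cW=H^1(\R,H)\cap\dom D\ .
\]
The space $\cW$ is complete for the norm $(\|f'\|^2+\|\La f\|^2)^{1/2}$. The unitaries of $\cM'=1\otimes\cN'$ preserve $\cW$ and commute with $\cD_\la$. Hence $\cD_\la$ is affiliated to $\cM$ whenever it is closed and densely defined.

The difference $D_v-D_u$ is replaced by the following form, defined for $x\in\dom D_u$ and $y\in\dom D_v$:
\begin{equation}\label{b}
b_{uv}(x,y):=\ip{D_vy}{x}-\ip{y}{D_ux}=\ip{(R_u-R_v)(D_v+i)y}{(D_u-i)x}\ .
\end{equation}
A \emph{modulus} is a continuous, concave, non-decreasing function $\om\not\equiv0$ on $[0,\infty)$ with $\om(0)=0$. It satisfies
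\begin{equation}\label{mod}
\min(1,s)\,\om(t)\le\om(st)\le\max(1,s)\,\om(t)\ .
\end{equation}

\begin{dfn}
Let $\beta\in[0,1]$ and let $\om$ be a modulus. A path is of \emph{class} $(\beta,\om)$ if for some $C$ and all $u,v,x,y$
\begin{equation}\label{class}
|b_{uv}(x,y)|\le C\om(|u-v|)\,\|\La_u^\beta x\|\,\|\La_vy\|\ .
\end{equation}
The pair $(\beta,\om)$ is \emph{admissible} if one of the following holds:
\begin{itemize}
\item $\beta=0$;
\item $0<\beta<1$ and $\int_0^1\om(t)^2t^{-1-2\beta}\,dt<\infty$;
\item $\beta=1$ and $\om(t)=O(t)$ for $t\to0$.
\end{itemize}
\end{dfn}

By \eqref{b}, condition \eqref{class} is the one stated in the introduction. In particular it implies gap continuity.

We call a path \emph{Lipschitz} if $u\mapsto R_u$ is Lipschitz in norm. Since $H$ is separable, $R_u$ then has a weak derivative $\dot R_u$ for almost every $u$. For such $u$ and $x\in\dom D_u$ we set
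\begin{equation}\label{dot}
\dot D_u[x]:=-\re\ip{\dot R_u(D_u+i)x}{(D_u-i)x}=\lim_{v\to u}\frac{\re b_{uv}(x,y_v)}{v-u}\ .
\end{equation}
Here $y_v\in\dom D_v$ is any family with $y_v\to x$ and $D_vy_v\to D_ux$, for example $y_v=R_v(D_u+i)x$. The \emph{speed} $L(D)$ is the infimum of all $L\ge0$ for which there is $K\in K(\cN)$ with
\[
\dot D_u[x]\le L\|D_ux\|^2+\|Kx\|^2\qquad\text{for almost all $u$ and all }x\in\dom D_u\ .
\]
Note that this inequality is one-sided. For Breuer-Fredholm operators the speed is finite by \eqref{cover} below.

\begin{theorem}\label{main}
Let $(\beta,\om)$ be admissible and let $D$ be a path of Breuer-Fredholm operators of class $(\beta,\om)$ with invertible endpoints. There is $\la_0\ge0$ such that for all $\la>\la_0$ the operator $\cD_\la$ is densely defined, closed and Breuer-Fredholm, and
\[
\spfl((D_u)_{u\in[0,1]})=\ind(\ra_u+\la D_u)\ .
\]
Moreover:
\begin{enumerate}
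\item[(a)] If $\beta<1$ and $R_u-R_0\in K(\cN)$ for all $u$, one can take $\la_0=0$.
\item[(b)] If $\beta=1$, one can take $\la_0=L(D)/2$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{C1}
Let $\cN=B(H)$ and let $D$ be a path of Fredholm operators with invertible endpoints. Assume that $u\mapsto R_u$ is $C^1$ in norm on $[0,1]$ and that $R_u-R_0$ is compact for all $u$. Then $L(D)=0$, and hence $\spfl((D_u)_{u\in[0,1]})=\ind(\ra_u+D_u)$.
\end{cor}

A path with common domain which is norm continuous from that domain to $H$ is of class $(0,\om)$ for some $\om$. Thus Theorem 2.1 and Prop.~2.9 of \cite{AW} are special cases of (a). An example for the corollary is Rellich's loop $D_u=-d^2/dx^2$ on $L^2([0,1])$ with the boundary conditions $\cos(\pi u)f(0)+\sin(\pi u)f'(0)=0$ and $f(1)=0$. Its resolvent is analytic in $u$. An eigenvalue emerges from $-\infty$ at $u=0$, so the loop is not even Riesz continuous.

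The proof requires some preparation. The letters $C$ and $K$ denote a constant and an element of $K(\cN)$ which may change from line to line. Note that $\|K_1x\|+\|K_2x\|\le\|Kx\|$ for $K=(2K_1^*K_1+2K_2^*K_2)^{1/2}$.

Let $\phi:[0,1]\to[0,1]$ and $u\mapsto G_u=G_u^*\in\cN$ be Lipschitz. If $D$ is of class $(\beta,\om)$, then so is $D_{\phi(u)}+G_u$. The new constant in \eqref{class} is controlled by the old one, by $\sup\|G_u\|$ and by the two Lipschitz constants. This follows from \eqref{mod} and the Heinz inequality, which shows that a bounded perturbation changes $\|\La_u^\beta x\|$ to an equivalent norm.

If $D_w$ is Breuer-Fredholm and $\ve>0$ is small, then $K=2\ve1_{[-\ve,\ve]}(D_w)$ is in $K(\cN)$ and $D_w+K$ is invertible. Since $(D_u+K)R_u=1+(K-i)R_u$, invertibility persists, with uniform bounds, on a gap neighbourhood of $D_w$. Put $J=[-1,2]$. For a path as in the theorem we thus get a finite covering of $\R$ by open intervals $I_j$ and selfadjoint $K_j\in K(\cN)$ with
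\begin{equation}\label{cover}
\|\La_ux\|\le C\|(D_u+K_j)x\|\ ,\qquad u\in\overline{I_j}\ .
\end{equation}
Two of the intervals are $(-\infty,0)$ and $(1,\infty)$, with $K_j=0$. The others lie in $J$.

The first lemma contains the Fredholm theory we need.

\begin{lem}\label{fred}
Call a closed densely defined operator $T$ affiliated to $\cM$ \emph{coercive} if $\dom T\subset H^1(\R,H)$ and, for some bounded interval $I$ and some $C,K$,
\[
\|f\|\le C\|Tf\|+\|1_IKf\|\ ,\qquad f\in\dom T\ .
\]
\begin{enumerate}
\item If $T$ and $T^*$ are coercive, then $T$ is Breuer-Fredholm.
\item Let $(T_s)_{s\in[0,1]}$ be coercive operators whose graph projections are norm continuous in $s$. If one of them is Breuer-Fredholm, then all are, and they have the same index.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The operator $1_I(1+\ra_u)^{-1}$ is compact on $L^2(\R)$, and $(1+\ra_u)(1+T^*T)^{-1/2}\in\cM$ by the closed graph theorem. Hence $G=1_IK(1+T^*T)^{-1/2}\in K(\cM)$. Coercivity gives
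\[
1-F_T^*F_T=(1+T^*T)^{-1}\le2C^2F_T^*F_T+2G^*G\ .
\]
So $F_T$ is left invertible modulo $K(\cM)$. Now use $F_{T^*}=F_T^*$.

(2) The map $V_sg=((1+T_s^*T_s)^{-1/2}g,F_{T_s}g)$ is an isometry onto the graph of $T_s$. Choose a continuous path of unitaries $U_s\in M_2(\cM)$ mapping the graph of $T_0$ onto that of $T_s$. The second component of $U_sV_0$ is norm continuous in $s$, and it is the product of $F_{T_s}$ with the unitary $V_s^*U_sV_0\in\cM$. Its class $x_s\in\cM/K(\cM)$ is left invertible by the proof of (1). The projections $x_s(x_s^*x_s)^{-1}x_s^*$ depend continuously on $s$, so they all equal $1$ if one of them does. The assertion follows since the index is locally constant.
\end{proof}

The graph projections are continuous in particular if the $T_s$ are closed on a fixed domain $\cW$ and norm continuous as maps $\cW\to\cH$.

\begin{lem}\label{energy}
If $D$ is Lipschitz, then for all $f\in\cW$
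\[
2\re\ip{f'}{Df}=-\int_0^1\dot D_u[f(u)]\,du\ .
\]
\end{lem}

\begin{proof}
Put $g=Df$, $f_h=f(\cdot+h)$ and $g_h=g(\cdot+h)$. From $\ip{f_h}{g_h}=\ip fg$ and \eqref{b} we get
\begin{align*}
\re\ip{f_h-f}{g_h+g}&=\re\bigl(\ip{f_h}{g}-\ip{g_h}{f}\bigr)\\
&=\re\int_\R\ip{(R_{u+h}-R_u)(g_h+if_h)(u)}{(g-if)(u)}\,du\ .
\end{align*}
Divide by $h$ and let $h\to0$. The left hand side tends to $2\re\ip{f'}g$. On the right the difference quotients of $R_u$ are uniformly bounded, so $g_h+if_h$ may be replaced by its $L^2$-limit $g+if$. Dominated convergence finishes the proof.
\end{proof}

The next lemma is the main analytic step. For a modulus $\rho$ put
\[
[\rho]_0=\sup_t\rho(t)\ ,\qquad[\rho]_1=\sup_t\frac{\rho(t)}t\ ,\qquad
[\rho]_\beta^2=\int_0^\infty\frac{\rho(t)^2}{t^{1+2\beta}}\,dt\quad(0<\beta<1)\ .
\]

\begin{lem}\label{local}
For $\beta\in[0,1]$ there are $\kappa,C>0$, depending only on $\beta$, with the following property. Let $D$ be a path of invertible operators whose inverses $A_u=D_u^{-1}$ satisfy
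\begin{equation}\label{A}
|\ip{(A_u-A_v)y}{x}|\le\rho(|u-v|)\,\||A_u|^{1-\beta}x\|\,\|y\|\ ,\qquad x,y\in H\ ,
\end{equation}
for a modulus $\rho$ with $[\rho]_\beta\le\kappa$. Then $\pm\ra_u+D:\cW\to\cH$ are bijective and
\begin{equation}\label{apriori}
\|Df\|\le C\|(\pm\ra_u+D)f\|\ ,\qquad f\in\cW\ .
\end{equation}
Furthermore $\cW$ is dense and the two operators are adjoint to each other.
\end{lem}

\begin{proof}
The last sentence follows from the rest: the two inverses are bounded, injective and, by partial integration, adjoint to each other. Since $-D$ satisfies the same hypothesis, we only consider $\ra_u+D$.

\emph{The case $\beta=0$.} By \eqref{A} the domain of $D_u$ is constant and $\|(D_u-D_0)x\|\le\kappa\|D_0x\|$. The Fourier transform shows that $\ra_u+D_0$ is bijective and $\|D_0(\ra_u+D_0)^{-1}\|\le1$. For $\kappa=\frac12$ a Neumann series gives the assertion.

\emph{The estimate for $\beta=1$.} We have
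\begin{equation}\label{bA}
b_{uv}(x,y)=\ip{(A_u-A_v)D_vy}{D_ux}\ .
\end{equation}
So $D$ is Lipschitz and $|\dot D_u[x]|\le\kappa\|D_ux\|^2$. For $\kappa=1$ Lemma \ref{energy} yields $\re\ip{f'+Df}{Df}\ge\frac12\|Df\|^2$, which implies \eqref{apriori}.

\emph{The estimate for $0<\beta<1$.} Choose real even functions $\zeta,\tilde\zeta\in C_c^\infty(\R\setminus\{0\})$ with $\int_0^\infty\zeta(t)^2\frac{dt}t=1$ and $\tilde\zeta\zeta=\zeta$. Let $Z_t,\tilde Z_t$ be the Fourier multipliers with symbols $\zeta(t\tau),\tilde\zeta(t\tau)$. For all $g\in\cH$
\[
\int_0^\infty\|Z_tg\|^2\,\frac{dt}t=\|g\|^2\ ,\qquad\int_0^\infty\|\tilde Z_tg\|^2\,\frac{dt}t\le C\|g\|^2\ .
\]
Let $f\in\cW$, $g=Df$ and $h=f'+g$. Fix $u$. Since $f(v)=A_vg(v)$, we have, as distributions in $v$,
\[
(1+A_u\ra_v)g=h+\ra_v\bigl((A_u-A_v)g\bigr)\ .
\]
Let $k_{u,t}$ be the convolution kernel with symbol $\zeta(t\tau)(1+i\tau A_u)^{-1}$. Convolving with it and evaluating at $v=u$ we obtain
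\begin{equation}\label{LP}
(Z_tg)(u)=\int k_{u,t}(w)(\tilde Z_th)(u-w)\,dw+\int k_{u,t}'(w)(A_u-A_{u-w})g(u-w)\,dw\ .
\end{equation}
The functions $\zeta(\tau)(1+i\tau a)^{-1}$ and $\tau\zeta(\tau)|a|^{1-\beta}(1+i\tau a)^{-1}$ of $\tau$ have fixed compact support and are bounded in $C^3$ uniformly in $a\in\R$. The spectral theorem, with $a=A_u/t$, gives
\[
\|k_{u,t}(w)\|+t^\beta\|k_{u,t}'(w)|A_u|^{1-\beta}\|\le Ct^{-1}(1+|w|/t)^{-3}\ .
\]
By \eqref{A} and \eqref{mod} it follows that
\[
\|k'_{u,t}(w)(A_u-A_{u-w})\|\le Ct^{-\beta}\rho(t)\;t^{-1}(1+|w|/t)^{-2}\ .
\]
These bounds do not depend on $u$. Young's inequality applied to \eqref{LP} therefore yields
\[
\|Z_tg\|\le C\|\tilde Z_th\|+Ct^{-\beta}\rho(t)\|g\|\ .
\]
Taking norms in $L^2(dt/t)$ we get $\|g\|\le C\|h\|+C[\rho]_\beta\|g\|$. This is \eqref{apriori} if $\kappa$ is small.

\emph{Surjectivity for $\beta>0$.} For $\delta>0$ consider on $H\oplus H$
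\[
A_u^\delta=\begin{pmatrix}A_u&\delta\\\delta&-A_u\end{pmatrix}\ .
\]
Its square is $A_u^2+\delta^2$ on each summand. Hence $A_u^\delta$ has a bounded inverse and satisfies \eqref{A} with the same $\rho$. So do the stopped paths $A^\delta_{\min(u,s)}$, $s\in[0,1]$. The operators $\ra_u+(A^\delta_{\min(u,s)})^{-1}:H^1\to L^2$ are norm continuous in $s$, and they are bounded below by \eqref{apriori}. For $s=0$ the coefficient is constant and the operator is bijective. Thus it is bijective for $s=1$.

Given $h\in\cH$, we therefore find $g_\delta$ with $(A^\delta g_\delta)'+g_\delta=(h,0)$ and $\|g_\delta\|\le C\|h\|$. Let $g$ be the first component of a weak limit point for $\delta\to0$. Then $(Ag)'+g=h$ as distributions. So $f=Ag$ lies in $\cW$ and $f'+Df=h$.
\end{proof}

From now on $D$ is as in Theorem \ref{main}.

\begin{lem}\label{global}
Let $\la_1>0$ be arbitrary if $\beta<1$, and sufficiently large if $\beta=1$. The space $\cW$ is dense, and for $\la\ge\la_1$ the operators $\pm\ra_u+\la D$ with domain $\cW$ are adjoint to each other. There are $C,K$ such that for all $\la\ge\la_1$ and $f\in\cW$
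\begin{equation}\label{est}
\|f'\|+\la\|\La f\|\le C\|(\pm\ra_u+\la D)f\|+C\|1_Jf\|+\la\|1_JKf\|\ .
\end{equation}
The same $\la_1,C,K$ serve for all paths which satisfy \eqref{class} with the same constant and whose resolvents are uniformly close enough to those of $D$.
\end{lem}

\begin{proof}
Refine the covering in \eqref{cover} so that its bounded intervals have length at most $\delta$. This does not affect the constant in \eqref{cover}. Let $D^j$ agree with $D+K_j$ on $\overline{I_j}$ and be continued constantly outside. Put $A_u=(\la D^j_u)^{-1}$. For $u,v\in\overline{I_j}$ we have
\[
\ip{(A_u-A_v)y}x=\la\,b_{uv}(A_ux,A_vy)\ .
\]
By \eqref{cover} and the Heinz inequality, $\la\|\La_vA_vy\|\le C\|y\|$ and $\|\La_u^\beta A_ux\|\le C\la^{-\beta}\||A_u|^{1-\beta}x\|$. Hence $\la D^j$ satisfies \eqref{A} with
\[
\rho(t)=C\la^{-\beta}\om(\min(t,\delta))\ .
\]
By admissibility $[\rho]_\beta\le\kappa$ for all $\la\ge\la_1$, if we take $\delta$ small for $\beta<1$ and $\la_1$ large for $\beta=1$. So Lemma \ref{local} applies to each $\la D^j$.

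Let $(\chi_j)$ be a smooth partition of unity subordinate to $(I_j)$. Then
\begin{equation}\label{cut}
(\pm\ra_u+\la D^j)\chi_jf=\chi_j(\pm\ra_u+\la D)f\pm\chi_j'f+\la K_j\chi_jf\ ,
\end{equation}
and the last two terms are supported in $J$. Applying \eqref{apriori} and \eqref{cover} to $\chi_jf$ and summing over $j$ gives the bound for $\la\|\La f\|$ in \eqref{est}. The bound for $\|f'\|$ follows from it.

Let $\cW_j$ be the domain belonging to $D^j$. Multiplication by $\chi_j$ maps $\cW_j$ to $\cW$ and $\cW$ to $\cW_j$. Since each $\cW_j$ is dense, so is $\cW$. Let $g\in\dom(\pm\ra_u+\la D)^*$. By \eqref{cut}, with the roles of $D$ and $D^j$ exchanged, $\chi_jg$ lies in $\dom(\pm\ra_u+\la D^j)^*=\cW_j$. As it is supported in $I_j$, it lies in $\cW$. Thus $g\in\cW$, which proves the assertion on adjoints.

The last statement holds since \eqref{cover} is stable under small gap perturbations.
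\end{proof}

\begin{prop}\label{large}
For $\la$ large $\cD_\la$ is Breuer-Fredholm, and its index is the spectral flow of $D$.
\end{prop}

\begin{proof}
For $\la$ large the term $C\|1_Jf\|$ in \eqref{est} is absorbed by the left hand side. By Lemma \ref{fred} the operator $\cD_\la$ is then Breuer-Fredholm with index independent of $\la$. We denote this index by $\Ind(D)$ and establish four properties.

\emph{Invertible paths.} If all $D_u$ are invertible, we can take $K=0$ in \eqref{est}. Hence $\Ind(D)=0$.

\emph{Homotopy invariance.} Let $(D^s)_{s\in[0,1]}$ be paths as in the theorem with a common constant in \eqref{class}, such that the resolvents $R^s_u$ are norm continuous in $(s,u)$. By compactness, Lemma \ref{global} holds uniformly in $s$. Fix a large $\la$ and put $T_s=\ra_u+\la D^s$. For $f\in\dom T_s$ and $g\in\dom T_r^*$, the resolvent formula \eqref{b} and \eqref{est} give
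\begin{align*}
|\ip{T_sf}g-\ip f{T_r^*g}|&=\la\,|\ip{D^sf}g-\ip f{D^rg}|\\
&\le C\sup_u\|R_u^s-R_u^r\|\;\|(f,T_sf)\|\;\|(-T_r^*g,g)\|\ .
\end{align*}
The vectors $(-T_r^*g,g)$ form the orthogonal complement of the graph of $T_r$. Thus the graph projections are continuous, and $\Ind(D^s)$ is constant by Lemma \ref{fred}.

\emph{Additivity.} Suppose that $D_u$ equals a fixed invertible operator $B$ for $u\in[a,b]$, where $a<b$. Put $D^-_u=D_{\min(u,a)}$ and $D^+_u=D_{\max(u,b)}$. Let $U:\R\to SO(2)$ be smooth, equal to $1$ for $u\le a$ and to the rotation by $\pi/2$ for $u\ge b$. Then
\[
U^{-1}\bigl(\ra_u+\la(D^-\oplus D^+)\bigr)U=\ra_u+\la(D\oplus B)+U^{-1}U'\ .
\]
For large $\la$, \eqref{est} shows that $\ra_u+\la(D\oplus B)+sU^{-1}U'$ is coercive for all $s\in[0,1]$. Lemma \ref{fred} gives $\Ind(D^-)+\Ind(D^+)=\Ind(D)$.

\emph{Normalization.} Let $D_u=B+\psi(u)K$, where $K=K^*\in K(\cN)$, the operators $B$ and $B+K$ are invertible, and $\psi$ is Lipschitz with $\psi(0)=0$, $\psi(1)=1$. For such paths $\ind(\ra_u+D_u)=\spfl(D)$ by \cite[Prop.~2.9]{AW}. Applying this to $\la D$ we get $\Ind(D)=\spfl(D)$.

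Now let $D$ be general. Choose $0=u_0<\dots<u_n=1$ and selfadjoint $K_1,\dots,K_n\in K(\cN)$ such that $D_u+K_j$ is invertible on $[u_{j-1},u_j]$. Let $t\mapsto(\phi(t),G_t)$, $t\in[0,1]$, run piecewise linearly through the points
\[
(u_0,0),\ (u_0,K_1),\ (u_1,K_1),\ (u_1,K_2),\ \dots,\ (u_n,K_n),\ (u_n,0)\ ,
\]
pausing at each of them. The homotopy $D^s_t=D_{(1-s)t+s\phi(t)}+sG_t$ has fixed endpoints and a common constant in \eqref{class}. So it changes neither $\Ind$ nor $\spfl$. The path $D^1$ is a concatenation of invertible paths and of paths as in the normalization. Additivity concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove (a) and (b). The domain $\cW$ is dense and does not depend on $\la$. By Lemma \ref{fred}(2) and Prop.~\ref{large} it suffices to show that $\cD_\la$ is closed and coercive for each fixed $\la>\la_0$.

(a) Closedness is part of Lemma \ref{global}. We claim that for every $\eta>0$ there is $K$ such that for all $u$
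\begin{equation}\label{rel}
|b_{u0}(x,y)|\le\bigl(\eta\|\La_ux\|+\|Kx\|\bigr)\|\La_0y\|\ .
\end{equation}
Let $\psi\in C_c(\R,[0,1])$ equal $1$ on $[-N,N]$, and split $x=(1-\psi(D_u))x+\psi(D_u)x$. By \eqref{class} the first part contributes at most $CN^{\beta-1}\|\La_ux\|\|\La_0y\|$. We choose $N$ with $CN^{\beta-1}\le\eta/2$. By \eqref{b} the second part contributes at most $\|G_ux\|\|\La_0y\|$, where
\[
G_u=(R_u-R_0)^*(D_u-i)\psi(D_u)\ .
\]
This is a continuous path in $K(\cN)$. Thus an approximate unit of $K(\cN)$ contains an element $E$ with $\|G_u(1-E)\|\le\eta/2$ for all $u$. Now \eqref{rel} holds with $K$ a multiple of $E$.

For $f\in\cW$ let $g=(-\ra_u+\la D_0)^{-1}f$. Then $\|\La_0g\|\le C\|f\|$ and
\[
\|f\|^2=\ip g{\cD_\la f}+\la\int_\R b_{u0}(f(u),g(u))\,du\ .
\]
Hence $\|f\|\le C(\|\cD_\la f\|+\eta\|\La f\|+\|Kf\|)$ with $C$ independent of $\eta$. We apply this to $\chi f$, where $\chi:\R\to[0,1]$ is smooth, equals $1$ on $J$, is supported in a bounded interval $I$ and satisfies $|\chi'|\le\eta$. We obtain
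\[
\|1_Jf\|\le C\bigl(\|\cD_\la f\|+2\eta\|\La f\|+\|1_IKf\|\bigr)\ .
\]
Inserting this into \eqref{est} and taking $\eta$ small proves coercivity.

(b) Choose $L$ with $L(D)<L<2\la$. By Lemma \ref{energy}
\[
\re\ip{\cD_\la f}{Df}\ge(\la-L/2)\|Df\|^2-\|1_JKf\|^2\ .
\]
Moreover $\|\La f\|\le C\|Df\|+\|1_JKf\|$ by \eqref{cover}. Together these give
\[
\|f'\|+\|\La f\|\le C\|\cD_\la f\|+\|1_JKf\|\ .
\]
So $\cD_\la$ is closed and coercive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The $\dot R_u$ form a continuous path of compact operators. Fix an injective compact operator $E$ and $\eta>0$. There is $n$ such that
\[
\|\dot R_uy\|\le\eta\|y\|+n\|ER_uy\|\qquad\text{for all }u,y\ .
\]
Otherwise we find $u_n$ and unit vectors $y_n$ violating this inequality, and along a subsequence $u_n\to u$ and $y_n\to y$ weakly. Then $ER_uy=0$, so $y=0$. Hence $\dot R_{u_n}y_n\to0$, a contradiction.

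Taking $y=(D_u+i)x$ we get $|\dot D_u[x]|\le2\eta\|\La_ux\|^2+\|Kx\|^2$. By \eqref{cover} this implies $L(D)\le C\eta$ with $C$ independent of $\eta$.
\end{proof}

We turn to the unit interval and allow non-invertible endpoints. Put $P_i=1_{[0,\infty)}(D_i)$ for $i=0,1$. Let $\cD_\la^{APS}$ be the operator $\ra_u+\la D_u$ on $L^2([0,1],H)$ with domain
\[
\{f\in H^1([0,1],H)\cap\dom D~|~P_0f(0)=0,\ (1-P_1)f(1)=0\}\ .
\]
For small $\ve>0$ the operators $G_i=(2P_i-1)1_{[-\ve,\ve]}(D_i)$ are in $K(\cN)$, and $\overline D_u=D_u+(1-u)G_0+uG_1$ has invertible endpoints. By the spectral flow of $D$ we mean that of $\overline D$. This is the convention of \cite{Ph}, since $1_{[0,\infty)}(D_i+tG_i)=P_i$ for all $t\ge0$.

\begin{theorem}\label{aps}
Theorem \ref{main}, including (a) and (b), holds with $\cD_\la^{APS}$ in place of $\cD_\la$ and without the assumption that the endpoints are invertible.
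\end{theorem}

\begin{proof}
Passing to $\overline D$ changes $\cD_\la^{APS}$ by a bounded, relatively compact operator. It preserves the boundary conditions, the class and the hypothesis of (a). It also preserves the speed, since by \eqref{dot} it adds $\ip{(G_1-G_0)x}x$ to $\dot D_u[x]$. So we may assume that the endpoints are invertible and that Theorem \ref{main} applies to $\cD_\la$.

Let $f\in\dom\cD_\la^{APS}$. We first show that $f(0)\in\dom|D_0|^{1/2}$. For $0<t\le1$ we have $\|\La_0^\beta(tD_0-i)^{-1}\|\le t^{-\beta}$, and admissibility implies $\om(t)\le Ct^\beta$. Applying \eqref{class} to $b_{0t}((tD_0-i)^{-1}z,f(t))$ for unit vectors $z$, we get $\|D_0(tD_0+i)^{-1}f(t)\|\le C\|\La_tf(t)\|$. Thus for almost all $t$
\[
\|D_0(tD_0+i)^{-1}f(0)\|\le t^{-1}\|f(t)-f(0)\|+C\|\La_tf(t)\|\ .
\]
The right hand side is in $L^2([0,1])$ by Hardy's inequality. The claim follows from $\int_0^1s^2(1+t^2s^2)^{-1}dt=s\arctan s$. In the same way $f(1)\in\dom|D_1|^{1/2}$.

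Consequently $f$ extends to an element of $\cW$, by $e^{-\la uD_0}f(0)$ for $u<0$ and by $e^{-\la(u-1)D_1}f(1)$ for $u>1$. Let $q=1_{\R\setminus[0,1]}$. The extension identifies $\dom\cD_\la^{APS}$ with the kernel $\cW'$ of $q\cD_\la:\cW\to q\cH$. On $\cW'$ we have for every $\eta>0$
\[
\|qf\|\le C(\|f(0)\|+\|f(1)\|)\le\eta\|f'\|+C_\eta\|(1-q)f\|\ .
\]
As $\cD_\la$ is closed, the graph norm of $\cD_\la^{APS}$ is therefore equivalent to the norm of $\cW'$. So $\cD_\la^{APS}$ is closed. Its domain is dense because it contains $C_c^\infty((0,1))\cdot\cW$.

Next we show that $q\cD_\la$ is onto. Let $h$ be supported in $[1,\infty)$; the other half line is treated alike. Put $f_1=(\ra_u+\la D_1)^{-1}h$. As in the proof of Lemma \ref{global}, the operator $\ra_u+\mu D_{\max(u,1-\delta)}$ is onto for small $\delta$ and large $\mu$. Take a preimage of $(\ra_u+\mu D_1)f_1$ and cut it off within $(1-\delta,1)$. The result lies in $\cW$, vanishes for $u\le0$, and has the form $f_1+e^{-\mu(u-1)D_1}x$ with $x\in P_1H$ for $u\ge1$. Replacing $\mu$ by $\la$ in the exponential gives $f\in\cW$ with $q\cD_\la f=h$.

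Hence $\cD_\la$ is triangular with respect to $\cW=\cW'\oplus(\cW')^\perp$ and $\cH=(1-q)\cH\oplus q\cH$. Its diagonal entries are $\cD_\la^{APS}$ and an isomorphism, and all entries commute with $\cM'$. Thus $\cD_\la^{APS}$ is Breuer-Fredholm with the same index as $\cD_\la$.
\end{proof}

\section{On the optimality of the hypotheses}

In this section $\cN=B(H)$. All paths below consist of invertible operators, so their spectral flow vanishes.

\begin{theorem}\label{sharp}
There are paths of invertible selfadjoint operators with compact resolvents as follows.
\begin{enumerate}
\item For every non-admissible pair $(\beta,\om)$ with $0<\beta<1$: a Riesz continuous path of class $(\beta,\om)$ such that $\cW$ is not dense and the range of $\cD_\la$ has infinite codimension for every $\la>0$.
\item For every pair with $0<\beta\le1$ and $\limsup_{t\to0}\om(t)t^{-\beta}=\infty$: a Riesz continuous path of class $(\beta,\om)$ such that for no $\la>0$ the operator $\cD_\la$ has a closed Fredholm extension.
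\item A Lipschitz path with common domain and $L(D)=2$ such that $\cD_1$ has infinite dimensional kernel.
\item A Riesz continuous Lipschitz path of positive operators with common domain, strongly continuous on this domain, such that the closure of $\cD_1$ is Fredholm of index $-1$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) cover all non-admissible pairs. Thus \emph{the conclusion of Theorem \ref{main} holds for all paths of class $(\beta,\om)$ if and only if $(\beta,\om)$ is admissible}. By (3) and scaling, the threshold $L(D)/2$ is optimal. By (2), no choice of a larger domain saves the equality for general Riesz continuous paths. We do not decide whether a domain larger than $\cW$ could help in the borderline case of a non-admissible modulus with $\om(t)=O(t^\beta)$.

Parts (2) and (3) are built from matrices which are constant in a rotating frame, a classical source of examples in stability theory \cite{Co}.

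\begin{lem}\label{blocks}
There are smooth paths $M(t)$, $t\in[0,T]$, of real symmetric matrices with $|M(t)|\ge1$, continued constantly to $\R$, such that $f'+Mf=0$ has a non-zero solution decaying exponentially at both ends, and such that
\begin{enumerate}
\item[(i)] for given $\nu>1$: $M(t)^2=1$ and $\|M'(t)\|\le2\nu$; respectively
\item[(ii)] for given $\ve>0$: $\|\sgn M(t)-\sgn M(0)\|\le\ve$ for all $t$.
\end{enumerate}
\end{lem}

\begin{proof}
We take $M(t)=e^{t\Omega}M_0e^{-t\Omega}$, where in the two cases
\[
M_0=\diag(-1,1),\ \ \Omega=\begin{pmatrix}0&\nu\\-\nu&0\end{pmatrix};\qquad
M_0=\diag(-1,1,m),\ \ \Omega=\begin{pmatrix}0&2&0\\-2&0&k\\0&-k&0\end{pmatrix}.
\]
The solution which equals $e^te_1$ for $t\le0$ is given on $[0,T]$ by $e^{t\Omega}\xi(t)$, where $\xi'=-(M_0+\Omega)\xi$ and $\xi(0)=e_1$. It decays at $+\infty$ if $\xi_1(T)=0$. So we need a positive zero of $\xi_1$.

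In case (i) we have $\xi_1''=(1-\nu^2)\xi_1$, so $\xi_1$ changes sign.

In case (ii) the vector $(1,0,2/k)$ lies in the kernel of $\Omega$. Hence $\|e^{t\Omega}e_1-e_1\|\le4/k$ and $\|\sgn M(t)-\sgn M_0\|\le8/k$. Fix $k\ge8/\ve$. For $t\ge0$ we have $\|\xi(t)\|\le e^t$, and $\xi_3'=k\xi_2-m\xi_3$ gives $|\xi_3(t)|\le ke^t/m$. Thus for $m\to\infty$ the pair $(\xi_1,\xi_2)$ converges locally uniformly to the solution of case (i) with $\nu=2$. So $\xi_1$ changes sign if $m$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) We begin with a lacunary sequence of the kind used by Oskolkov in approximation theory. Put $\om_k=\om(2^{-k})$ and $c_k=2^{k\beta}\om_k$. By assumption $\sum c_k^2=\infty$. In particular the non-decreasing sequence $2^k\om_k$ is unbounded. Let $k_1=0$, and let $k_{j+1}$ be the least $k>k_j$ with
\[
\om_k\le\tfrac12\om_{k_j}\qquad\text{and}\qquad2^k\om_k\ge2\cdot2^{k_j}\om_{k_j}\ .
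\]
One of these inequalities fails at $k_{j+1}-1$. If it is the first, then $c_k\le4\cdot2^{-\beta(k_{j+1}-k)}c_{k_{j+1}}$ for $k_j\le k<k_{j+1}$. If it is the second, then $c_k\le2\cdot2^{-(1-\beta)(k-k_j)}c_{k_j}$ for these $k$. Hence $\sum_jc_{k_j}^2=\infty$.

Let $\mu_j=2^{k_j}$ and $B=\diag(\mu_j)$ on $\ell^2$. Define $a(u)\in\ell^2$ by $a_j(u)=c_{k_j}\mu_j^{-1}e^{i\mu_ju}$. For $t=|u-v|$
\begin{equation}\label{lac}
\|B^{1-\beta}(a(u)-a(v))\|^2\le4\sum_j\om(1/\mu_j)^2\min(1,\mu_jt)^2\le C\om(t)^2\ .
\end{equation}
Indeed, each term is at most $\om(t)^2$ by \eqref{mod}, and the terms grow geometrically while $\mu_jt\le1$ and decay geometrically afterwards.

On $H=\C\oplus\ell^2$ put $T_u(x_0,x)=(x_0,x+x_0a(u))$ and
\[
D_u=(T_u^*)^{-1}(1\oplus B)T_u^{-1}\ ,\qquad u\in[0,1]\ .
\]
This is a positive operator with compact inverse $A_u=\ip{\cdot}{\xi_u}\xi_u+(0\oplus B^{-1})$, where $\xi_u=(1,a(u))$. The bound $\|D_u^sT_uz\|\le C\|(1\oplus B)^sz\|$ holds for $s=0,1$, and by interpolation for $s=1-\beta$. Furthermore
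\[
(A_u-A_v)z=\ip z{\xi_u-\xi_v}\,T_u(1,0)+\ip z{\xi_v}\,T_u(0,a(u)-a(v))\ .
\]
Thus \eqref{lac} gives $\|D_u^{1-\beta}(A_u-A_v)\|\le C\om(|u-v|)$. By \eqref{bA} the path is of class $(\beta,\om)$. It is Riesz continuous since its bounded transform is $(1+A_u^2)^{-1/2}$.

Let $(f_0,f)\in\cW$ have support in $(0,1)$. Then $r=f-f_0a$ satisfies $Br\in L^2$. By partial integration
\[
c_{k_j}\|f_0\|^2=\mu_j\int(f_j-r_j)\overline{f_0}\,e^{-i\mu_ju}\,du\le\bigl(\|f_j\|_{H^1}+\mu_j\|r_j\|\bigr)\|f_0\|_{H^1}\ .
\]
The right hand side is square summable in $j$, so $f_0=0$. Using cut-off functions we see that $f_0$ vanishes on $(0,1)$ for every $(f_0,f)\in\cW$. Hence $\cW$ is not dense.

On $(0,1)$ we now have $\cD_\la(f_0,f)=(-\la\ip{Bf}a,\,f'+\la Bf)$. If the second component vanishes, then $f(u)=e^{-\la uB}f(0)$, and the first component is continuous on $(0,1)$. So the range of $\cD_\la$ meets $L^2((0,1))\oplus0$ only in continuous functions, and it has infinite codimension.

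\smallskip
(2) Let $M_n,T_n,f_n$ be given by Lemma \ref{blocks}(ii) with $\ve=1/n$. Choose $C_n$ with $\|M_n(t)\|\le C_n$ and $\|M_n(t)-M_n(t')\|\le C_n\min(1,|t-t'|)$. By assumption there is $\mu_n\ge\max(T_n,n^2)$ with $\mu_n^\beta\om(1/\mu_n)\ge nC_n$. Let $S_n$ be a finite $(n\mu_nC_n)^{-1}$-dense subset of $[1/n,n]$. We put
\[
D_u=\bigoplus_n\bigoplus_{s\in S_n}s\mu_nM_n(\mu_nu)\ .
\]
On the blocks with index $n$ we have $|D_u|\ge n$, and $\sgn D_u$ stays within $1/n$ of a constant. Hence the resolvents are compact and the path is Riesz continuous. On the block $(n,s)$ we have, for $t=|u-v|$,
\[
\frac{|b_{uv}(x,y)|}{\|\La_u^\beta x\|\,\|\La_vy\|}\le(s\mu_n)^{-\beta}C_n\min(1,\mu_nt)\le\om(1/\mu_n)\min(1,\mu_nt)\le\om(t)\ .
\]
So the path is of class $(\beta,\om)$.

Let $\la>0$. For large $n$ choose $s\in S_n$ with $|s-1/\la|\le(n\mu_nC_n)^{-1}$. Let $g_n\in\cW$ be the function $f_n(\mu_n\,\cdot)$, normalized and placed in the block $(n,s)$. The $g_n$ are orthonormal and
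\[
\|\cD_\la g_n\|\le|\la s-1|\,\mu_nC_n\le\la/n\ .
\]
A Fredholm operator admits no such sequence.

\smallskip
(3) Let $M_n,T_n$ be given by Lemma \ref{blocks}(i) with $\nu_n=1+1/n$. Choose $\mu_n\ge\max(T_n,n)$ and put $D_u=\bigoplus_n\mu_nM_n(\mu_nu)$. Then $|D_u|$ is constant with compact inverse. On the $n$-th block $D_u^{-1}$ is Lipschitz with constant $2\nu_n$, so $\dot D_u[x]\le2\nu_n\|D_ux\|^2$ there. Finitely many blocks can be absorbed into $K$, hence $L(D)\le2$. Every block contributes to the kernel of $\cD_1$. By Theorem \ref{main} it follows that $L(D)=2$.

\smallskip
(4) We hand a solution on from one eigenvector to the next, as in the classical counterexamples to unique continuation \cite{Mi}. Let $\mu=e^9$ and $T=3+1/\mu$. We define a Lipschitz loop $N(t)$, $t\in[0,T]$, of positive definite $2\times2$ matrices. On $[0,1]$ it runs linearly from $\diag(1,\mu)$ to $1$, and on $[3,T]$ linearly back. On $[1,3]$ we put
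\[
N=1+\phi'\,(pq^t+qp^t)\ ,\qquad p=(\cos\phi,\sin\phi)^t\ ,\quad q=(-\sin\phi,\cos\phi)^t\ .
\]
Here $\phi$ increases smoothly from $0$ to $\pi/2$, is constant near the ends and satisfies $\phi'<1$. The solution of $\xi'=N\xi$ with $\xi(0)=e_1$ equals $e^tp$ on $[1,3]$. Hence $\xi(T)=\gamma e_2$ with $0<\gamma\le e^4$.

On $\ell^2$ let $Be_n=\mu^ne_n$, $n\ge1$. Put $t_1=0$ and $t_{n+1}=t_n+T\mu^{-n}$, so that $t_\infty=\lim t_n<1$. For $u\in[t_n,t_{n+1}]$ let $D_u$ be $\mu^nN(\mu^n(u-t_n))$ on the span of $e_n,e_{n+1}$, and $B$ on its complement. For $u\ge t_\infty$ let $D_u=B$. All $D_u$ have the domain of $B$, with uniformly equivalent graph norms, and $u\mapsto D_ux$ is continuous for $x\in\dom B$. The inverses are positive, compact and Lipschitz in $u$. So the path is Lipschitz and Riesz continuous.

Since $\re\ip{\cD_1f}f\ge c\|f\|^2$ for some $c>0$, the closure of $\cD_1$ is injective with closed range. Test functions with finitely many non-zero components are dense in $\cW$. Thus $g\in\cH$ is orthogonal to the range if and only if $g'=Dg$ holds componentwise.

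One solution is given by $e^{\mu u}e_1$ for $u\le0$, by $\gamma^{n-1}\xi(\mu^n(u-t_n))$ in the span of $e_n,e_{n+1}$ for $u\in[t_n,t_{n+1}]$, and by $0$ for $u\ge t_\infty$. It lies in $\cH$ since $\gamma^2<\mu$.

Conversely, let $g\in\cH$ be any solution. On $(t_{n+1},\infty)$ we have $g_n'=\mu^ng_n$, so $g_n$ vanishes there. Hence on $[t_n,t_{n+1}]$ the pair $(g_n,g_{n+1})$ is a multiple of $\xi(\mu^n(u-t_n))$. It follows that $g_{n+1}(t_n)=0$, and then that $g_{n+1}$ vanishes on $(-\infty,t_n]$. So $g$ is determined by $g_1(0)$. The cokernel is one-dimensional and the index is $-1$.
\end{proof}

\end{document}
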